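\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Iso}{\operatorname{Iso}}

\begin{document}

\title{The complexity of isometry between three-point homogeneous geodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that isometry between complete separable three-point homogeneous geodesic spaces is Borel bireducible with the universal orbit equivalence relation. To do so, we attach to each separable Banach space a variant of the Urysohn space from which the Banach space can be recovered.
\end{abstract}

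\section{Introduction}

Which geodesic spaces have the property that any two triangles with the same side lengths can be moved onto one another? For locally compact spaces, Busemann showed that only the classical geometries do. In this paper we consider all complete separable spaces, and determine the exact difficulty of the classification problem: it is as hard as classifying arbitrary Polish metric spaces. We first fix the vocabulary and describe earlier work. The facts of descriptive set theory that we use can be found in \cite{Kechris}.

\medskip
\noindent{\bf (A) Conventions.}\\
A \emph{Polish metric space} is a complete separable metric space. It is \emph{geodesic} if any two of its points are the endpoints of an isometric copy of an interval. Isometries are onto, and $\Iso(X)$ is the isometry group of $X$, with the topology of pointwise convergence. Two spaces are \emph{similar} if they become isometric after one of the metrics is multiplied by a positive constant.

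A metric space $X$ is \emph{$n$-point homogeneous} if every isometry between subsets of $X$ with at most $n$ points extends to an isometry of $X$. It is \emph{universal} if every separable metric space embeds isometrically in it.

Banach spaces are real, and $O(B)$ is the group of linear isometries of $B$, with the strong operator topology. We write $s^+=\max(s,0)$.

\medskip
\noindent{\bf (B) Measuring a classification problem.}\\
Let $E,E'$ be equivalence relations on standard Borel spaces. A \emph{Borel reduction} of $E$ to $E'$ is a Borel map $f$ such that $x\,E\,y\Leftrightarrow f(x)\,E'\,f(y)$. Relations that reduce to each other are \emph{Borel bireducible}. Among the orbit equivalence relations of Borel actions of Polish groups there is one to which all the others reduce; it is called the \emph{universal orbit equivalence relation}.

We code a Polish metric space by the matrix of distances of a dense sequence. We code a separable Banach space by a closed subspace of a fixed separable Banach space that contains all of them linearly isometrically, with the Effros Borel structure. We need two known results.

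\begin{thm*}[Gao--Kechris \cite{GK}, see also \cite{CGK}]
Isometry of Polish metric spaces is Borel bireducible with the universal orbit equivalence relation.
\end{thm*}

\begin{thm*}[Melleray \cite{Melleray}]
Linear isometry of separable Banach spaces is Borel bireducible with the universal orbit equivalence relation.
\end{thm*}

The first theorem bounds the complexity of isometry on every class $\mathcal C$ of Polish metric spaces, whether or not $\mathcal C$ is Borel. We say that isometry on $\mathcal C$ is bireducible with the universal orbit equivalence relation if, in addition, that relation has a Borel reduction to isometry with values in $\mathcal C$.

\medskip
\noindent{\bf (C) Homogeneous geodesic spaces.}\\
Busemann \cite{Busemann} proved that a locally compact three-point homogeneous geodesic space is a Euclidean space, a hyperbolic space or a round sphere. Wang \cite{Wang} and Tits \cite{Tits} classified the two-point homogeneous ones. Birkhoff \cite{Birkhoff} characterized the classical geometries without local compactness, assuming more homogeneity and that geodesics are locally unique and do not branch.

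Without such assumptions there are other examples. The classical geometries have infinite-dimensional versions. The Urysohn space \cite{Urysohn} is the unique universal Polish metric space that is $n$-point homogeneous for all $n$, and it has bounded variants. The Lebesgue measure algebra is three-point but not four-point homogeneous. Lebedeva and Petrunin \cite{LP1,LP2} discuss these examples, and in \cite{LP1} they ask for further examples, or a classification, when only small subsets are required to be movable. The spaces just listed fall into families with finitely many parameters.

From the point of view of Borel reducibility, the one-point case is understood. Clemens \cite{Clemens} showed that isometry of one-point homogeneous discrete spaces is bireducible with graph isomorphism. For geodesic spaces, Melleray's theorem gives the answer, because Banach spaces are one-point homogeneous. That argument stops at $n=1$: whether a two-point homogeneous separable Banach space must be a Hilbert space is Mazur's rotation problem. We know of no earlier determination of the complexity for two-point or three-point homogeneous spaces.

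\medskip
\noindent{\bf (D) Plan of the paper and main result.}\\
In Section 2 we build, for each separable Banach space $B$, a metric space $X_B$ whose quadruples carry labels in $B$, while its triples carry no information beyond their distances. In Section 3 we show that the metric alone determines the labels up to a bounded error. This is enough to recover $B$, and gives the following.

\begin{thm*}
Isometry between three-point homogeneous Polish geodesic spaces is Borel bireducible with the universal orbit equivalence relation. This remains true if one considers only universal spaces.
\end{thm*}

The same conclusion follows for two-point homogeneous spaces. In particular, neither real numbers nor isomorphism types of countable structures can serve as Borel complete invariants, and Urysohn's uniqueness theorem fails as badly as possible under three-point homogeneity. We also show that every Polish group is a quotient of the isometry group of one of these spaces.

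\section{Labelled metric spaces}

The construction in this section is a Fra\"{\i}ss\'e construction in the manner of Urysohn \cite{Urysohn}; see \cite{BY} for the general theory and \cite{Doucha} for Urysohn spaces with Lipschitz predicates. The idea of limiting homogeneity by storing information on larger tuples is known for graphs \cite{DM}. We give all the proofs, since we need exact homogeneity and Borel dependence on a parameter.

Fix a separable Banach space $B$. For $m,m'\in B$ put
$$\rho(m,m')=\min(1,\|m-m'\|),\qquad t_m=1-\rho(m,\cdot).$$
Note that $\|t_m-t_{m'}\|_\infty=\rho(m,m')$. Let $\Lambda$ be the closure, in the supremum norm, of the set of functions
$$\max_{j\le N}\,(t_{m_j}-s_j)^+\qquad(m_j\in B,\ s_j\in[0,1]).$$
The elements of $\Lambda$ are $1$-Lipschitz maps from $B$ to $[0,1]$. The set $\Lambda$ is complete and separable, contains $0$, and is stable under finite maxima and under $\lambda\mapsto(\lambda-s)^+$ for $s\ge0$.

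Let $X$ be a metric space. For $x,x'\in X^4$ and $y\in X$ put
$$D(x,x')=\sum_{i=1}^4 d(x_i,x_i'),\qquad S_y(x)=\sum_{i=1}^4 d(y,x_i).$$
Let $\sigma(x)$ be the largest of the three sums $d(x_i,x_j)+d(x_k,x_l)$ with $\{i,j,k,l\}=\{1,2,3,4\}$. We give $X^4$ the metric $D$. The functions $\sigma$ and $S_y$ are $1$-Lipschitz and symmetric, that is, invariant under permutations of the coordinates. By the triangle inequality, $\sigma\le S_y$.

\medskip
\noindent{\bf Definition.} A \emph{$B$-space} is a nonempty metric space $X$ with two symmetric $1$-Lipschitz maps $R\colon X^4\to\R$ and $x\mapsto h_x$ from $X^4$ to $\Lambda$, such that for all $x\in X^4$, $y\in X$ and $m,m'\in B$:
\begin{align}
&\sigma(x)\le R(x)\le S_y(x), \label{a1}\\
&R(x)\le\max\big(\sigma(x),\,4+\|h_x\|_\infty\big), \label{a2}\\
&\|h_x\|_\infty\le d(x_1,x_2), \label{a3}\\
&h_x(m)+h_x(m')\le 2-\rho(m,m'). \label{a4}
\end{align}

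So $R(x)$ is a lower bound for the sum of the distances from a point to $x_1,\dots,x_4$. By \eqref{a2}, it can exceed both $4$ and the trivial bound $\sigma(x)$ only when $h_x\neq0$. By \eqref{a4}, the function $h_x$ can reach the value $1$ at only one point of $B$, which will be the label of $x$.

A map between $B$-spaces is an \emph{$\eta$-embedding} if it changes each value of $d$, $R$ and $h$ by at most $\eta$ (in the supremum norm for $h$). An \emph{embedding} is a $0$-embedding, and an \emph{isomorphism} is a surjective embedding. Nonempty subsets and completions of $B$-spaces are $B$-spaces. Every nonempty metric space is a $B$-space for the \emph{trivial structure} $R=\sigma$, $h=0$.

The following observation is the source of three-point homogeneity.

\medskip
\noindent{\bf Fact.} \emph{If two coordinates of $x$ coincide, then $R(x)=\sigma(x)$ and $h_x=0$. Hence a $B$-space with at most three points has the trivial structure.}

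\medskip
Indeed, we may assume $x_1=x_2$. Then $h_x=0$ by \eqref{a3}, and \eqref{a1} gives
$$\sigma(x)\le R(x)\le S_{x_1}(x)=d(x_1,x_3)+d(x_2,x_4)\le\sigma(x).$$

All our finite $B$-spaces will be produced by the next lemma.

\begin{lem}\label{gen}
Let $Y$ be a metric space, and let $T\subset Y^4$ be finite, nonempty and invariant under permutations of the coordinates. Let $R\colon T\to\R$ and $h\colon T\to\Lambda$ be symmetric and $1$-Lipschitz. Suppose that \eqref{a1}--\eqref{a4} hold for all $x\in T$ and $y\in Y$. Then $R$ and $h$ extend to a $B$-space structure on $Y$.
\end{lem}

\begin{proof}
For $z\in Y^4$ put
$$\tilde R(z)=\max\Big(\sigma(z),\ \max_{x\in T}\big(R(x)-D(x,z)\big)\Big),\qquad
\tilde h_z=\max_{x\in T}\big(h_x-D(x,z)\big)^+.$$
These maps are symmetric and $1$-Lipschitz, and they extend $R$ and $h$.

For $x\in T$ we have $R(x)-D(x,z)\le S_y(x)-D(x,z)\le S_y(z)$, which gives \eqref{a1}. If $R(x)=\sigma(x)$, then $R(x)-D(x,z)\le\sigma(z)$. Otherwise
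$$R(x)-D(x,z)\le 4+\|h_x\|_\infty-D(x,z)\le4+\|\tilde h_z\|_\infty.$$
This gives \eqref{a2}. Condition \eqref{a3} follows from $d(x_1,x_2)-D(x,z)\le d(z_1,z_2)$.

Condition \eqref{a4} is clear if $\tilde h_z(m)$ or $\tilde h_z(m')$ is zero. If not, there are $x,x'\in T$ with
\begin{align*}
\tilde h_z(m)+\tilde h_z(m')&=h_x(m)+h_{x'}(m')-D(x,z)-D(x',z)\\
&\le h_x(m)+h_{x'}(m')-D(x,x')\le h_x(m)+h_x(m'),
\end{align*}
and this is at most $2-\rho(m,m')$.
\end{proof}

Let $F$ be a finite $B$-space and $X$ a $B$-space. Consider a finite nonempty family of triples $(c_j,a_j,\eps_j)_{j\in J}$ with $c_j\in F$, $a_j\in X$ and $\eps_j>0$. For $I=(j_1,\dots,j_4)\in J^4$, write $c_I$ and $a_I$ for the corresponding quadruples, and put $\eps_I=\eps_{j_1}+\dots+\eps_{j_4}$. We call the family a \emph{link} from $F$ to $X$ if, for all $i,j\in J$ and $I\in J^4$,
\begin{gather}
|d(c_i,c_j)-d(a_i,a_j)|\le\eps_i+\eps_j, \label{l1}\\
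|R(c_I)-R(a_I)|\le\eps_I,\qquad \|h_{c_I}-h_{a_I}\|_\infty\le\eps_I. \label{l2}
\end{gather}
The $c_j$ need not be distinct, nor the $a_j$. A single triple is always a link.

\begin{lem}\label{glue}
Given a link from $F$ to a finite $B$-space $A$, there is a $B$-space structure on the disjoint union $A\sqcup F$ which extends those of $A$ and $F$ and satisfies $d(c_j,a_j)\le\eps_j$ for all $j$.
\end{lem}

\begin{proof}
For $c\in F$ and $a\in A$ put $d(c,a)=\min_j\big(d(c,c_j)+\eps_j+d(a_j,a)\big)$. By \eqref{l1}, this makes $A\sqcup F$ a metric space.

We apply Lemma \ref{gen} with $T=A^4\cup F^4$. If $x\in F^4$ and $x'\in A^4$, there is $I\in J^4$ with
$$D(x,x')=D(x,c_I)+\eps_I+D(a_I,x').$$
So \eqref{l2} shows that $R$ and $h$ are $1$-Lipschitz on $T$. For every $y\in A\sqcup F$, the quadruple $\bar y=(y,y,y,y)$ lies in $T$ and $R(\bar y)=0$. Hence $R(x)\le D(x,\bar y)=S_y(x)$ for all $x\in T$. The remaining hypotheses hold because $A$ and $F$ are $B$-spaces.
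\end{proof}

Call a $B$-space $X$ \emph{rich} if it is complete and separable and, whenever $F$ is a finite $B$-space and $\emptyset\ne C\subset F$, every embedding of $C$ in $X$ extends to an embedding of $F$ in $X$.

\begin{prop}\label{rich}
There is a rich $B$-space, and it is unique up to isomorphism. As a metric space, it is universal, geodesic and three-point homogeneous.
\end{prop}

\begin{proof}
\emph{The construction.} The $B$-space structures on $\{1,\dots,n\}$ form a subset of the separable space $\R^{n^2}\times\R^{n^4}\times\Lambda^{n^4}$. Choose a sequence $(F_k)$ of finite $B$-spaces which, for each $n$, contains a dense set of these structures. A \emph{task} is an index $k$ together with a finite nonempty family of triples in $F_k\times\N\times\Q_{>0}$. List the tasks so that each occurs infinitely often.

We define finite $B$-spaces $A_0\subset A_1\subset\cdots$ whose underlying sets are initial segments of $\N$, starting from $A_0=\{0\}$. Let $k$ be the index of the $s$-th task. If its triples form a link from $F_k$ to $A_s$, let $A_{s+1}$ be obtained by gluing $F_k$ to $A_s$ along this link, as in Lemma \ref{glue}. Otherwise glue $F_k$ along the single triple $(1,0,1)$. Let $X$ be the completion of $\bigcup_s A_s$.

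\emph{Approximate extension.} We first check the following property.
\begin{quote}
$(*)$ For every link $(c_j,a_j,\eps_j)$ from a finite $B$-space $F$ to $X$ and every $\eta>0$, there is an $\eta$-embedding $\psi\colon F\to X$ with $d(\psi(c_j),a_j)\le\eps_j+\eta$ for all $j$.
\end{quote}
Let $\theta=\eta/4$. Identify the points of $F$ with those of some $F_k$ so that the identity is a $\theta$-embedding. Choose $a_j'\in\bigcup_sA_s$ within $\theta$ of $a_j$, and rationals $\eps_j'\in[\eps_j+2\theta,\eps_j+3\theta]$. The left-hand side of \eqref{l1} increases by at most $3\theta$, and those of \eqref{l2} by at most $5\theta$. So $(c_j,a_j',\eps_j')$ is a link from $F_k$ to $A_s$ for all large $s$. At some stage a copy of $F_k$ is glued along it, and this copy provides $\psi$.

\emph{Exact extension.} Let $\varphi\colon C\to X$ be an embedding, where $\emptyset\ne C\subset F$ and $F$ is finite. We construct $2^{-n}$-embeddings $\psi_n\colon F\to X$ that extend $\varphi$.

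Put $\theta=2^{-n}/9$ and consider the triples $(c,\varphi(c),\theta)$ for $c\in C$. If $n\ge1$, add the triples $(c,\psi_{n-1}(c),2^{-n+1})$ for $c\in F\setminus C$. This family is a link: an inequality that involves only points of $C$ has left-hand side $0$, and any other has left-hand side at most $2^{-n+1}$. Apply $(*)$ with $\eta=\theta$, and then redefine the resulting map to be $\varphi$ on $C$. This moves each image point by at most $2\theta$, so we get a $9\theta$-embedding $\psi_n$.

For $n\ge1$ we have $d(\psi_n(c),\psi_{n-1}(c))\le2^{-n+2}$ for all $c\in F$. Thus $(\psi_n)$ converges to an embedding that extends $\varphi$, and $X$ is rich.

\emph{Uniqueness and homogeneity.} Let $X,X'$ be rich. An isomorphism between nonempty finite subsets of $X$ and $X'$ can be extended so as to include any given point in its domain, or in its range. Going back and forth along dense sequences and using completeness, we extend it to an isomorphism of $X$ onto $X'$. Starting from one-point subsets gives uniqueness.

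By the Fact, an isometry between subsets of $X$ with at most three points is an isomorphism. So $X$ is three-point homogeneous. Any separable metric space, with the trivial structure, embeds in $X$: embed a dense sequence one point at a time, and extend by continuity. Finally, $X$ contains intervals of all lengths and is two-point homogeneous, so it is geodesic.
\end{proof}

We denote the rich $B$-space by $X_B$.

\begin{prop}\label{borel}
There is a Borel map which sends a code for $B$ to a code for the metric space $X_B$.
\end{prop}

\begin{proof}
By the Kuratowski--Ryll-Nardzewski theorem, we can choose a dense sequence $(b_j)_{j\ge1}$ in $B$ which depends in a Borel way on $B$. Say that a finite $B$-space has \emph{rank at most $N$} if each $h_x$ has the form
$$h_x=\max_{j\le N}\,(t_{b_j}-s_{x,j})^+,\qquad s_{x,j}\in[0,1].$$
Such a structure on $\{1,\dots,n\}$ is described by a point $(d,R,s)$ of a Euclidean space.

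Structures of finite rank are dense. To see this, put
$$\pi_N\lambda=\max_{j\le N}\big(\lambda(b_j)-\|\cdot-b_j\|\big)^+\qquad(\lambda\in\Lambda).$$
The map $\pi_N$ is $1$-Lipschitz, and $\pi_N\lambda\le\lambda$. Moreover $\pi_N\lambda\to\lambda$ uniformly: this is clear for the functions that generate $\Lambda$, and passes to their uniform limits. Given a finite $B$-space $(d,R,h)$ and $\theta>0$, choose $N$ with $\|h_x-\pi_Nh_x\|_\infty\le\theta$ for all $x$. Then $\big(d,\max(\sigma,R-\theta),\pi_Nh\big)$ is a $B$-space of rank at most $N$, and it is within $\theta$ of the given one.

Fix $n$ and $N$, and consider the set of pairs $(B,(d,R,s))$ such that $(d,R,s)$ describes a $B$-space. This set is Borel, since suprema over $B$ can be computed along $(b_j)$. Its sections are nonempty and $\sigma$-compact, since they are defined by closed conditions together with $d(i,j)>0$ for $i\ne j$. Apply the Arsenin--Kunugui theorem \cite[18.18]{Kechris} to its intersections with the closed rational balls of the Euclidean space. We obtain a sequence of Borel selectors which is dense in each section.

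So the sequence $(F_k)$ can be chosen to consist of structures of finite rank, with parameters that are Borel in $B$ and with cardinalities independent of $B$. The formulas in Lemmas \ref{gen} and \ref{glue} preserve finite rank and are Borel in the parameters. Whether a task is a link is a Borel condition. By induction, the parameters of each $A_s$ are Borel functions of $B$, and therefore so is the metric on $\bigcup_sA_s=\N$.
\end{proof}

\section{The reduction}

We now forget $R$ and $h$, and recover $B$ from the metric of $X_B$. Certain quadruples can be recognized from the metric, and each of them has a label in $B$. We shall see that the length of the shortest chain between two nearby such quadruples equals the distance between their labels, up to a bounded error. The error does no harm, because of the following form of the Hyers--Ulam theorem.

\begin{thm*}[Dilworth \cite{Dilworth}; \v Semrl--V\"ais\"al\"a {\cite[Theorem 3.5]{SV}}]
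Let $f\colon B\to B'$ be a map between Banach spaces such that
$$\big|\,\|f(m)-f(m')\|-\|m-m'\|\,\big|\le\eps\qquad(m,m'\in B),$$
and such that $\sup_{v\in B'}\operatorname{dist}(v,f(B))<\infty$. Then there is a linear isometry $L$ of $B$ onto $B'$ with $\|f(m)-f(0)-Lm\|\le2\eps$ for all $m\in B$.
\end{thm*}

Write $X=X_B$. A quadruple $x\in X^4$ is \emph{equilateral of side $s>0$} if $d(x_i,x_j)=s$ for all $i\neq j$. A \emph{centre} of such a quadruple is a point at distance $s/2$ from each $x_i$.

\begin{lem}\label{fermat}
If $x$ is equilateral, then $R(x)=\min_{y\in X}S_y(x)$. The supremum of the sides of the equilateral quadruples that have no centre is $5/2$.
\end{lem}

\begin{proof}
Let $x$ have side $s$, and let $C=\{x_1,\dots,x_4\}$. Since $R(x)\ge\sigma(x)=2s$, we get a metric space by adding to $C$ a point $y$ at distance $R(x)/4$ from each $x_i$. We have $R(z)\le S_y(z)$ for all $z\in C^4$. Indeed, either $z$ is a permutation of $x$ and equality holds, or $z$ has a repeated coordinate and $R(z)=\sigma(z)$. By Lemma \ref{gen} with $T=C^4$ and by richness, such a point $y$ exists in $X$. Together with \eqref{a1}, this proves the first assertion. It also shows that $x$ has a centre if and only if $R(x)=2s$.

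If $s\ge5/2$, then $R(x)=2s$ by \eqref{a2}. If $2\le s<5/2$, take four points at mutual distance $s$, and put $R=5$ and $h=t_0$ on the quadruples that enumerate them. Lemma \ref{gen} applies, since $2s\le5\le3s$. A copy of this $B$-space in $X$ has no centre.
\end{proof}

Call $x\in X^4$ \emph{special} if it is equilateral of side $2$ and $S_y(x)\ge5$ for all $y\in X$. This definition involves only the metric.

\begin{lem}\label{label}
An equilateral quadruple $x$ of side $2$ is special if and only if $R(x)=5$. In that case $h_x=t_{\ell(x)}$ for a unique $\ell(x)\in B$. For special $x,x'$ we have $\rho(\ell(x),\ell(x'))\le D(x,x')$.
\end{lem}

\begin{proof}
By \eqref{a2}, $R(x)\le4+\|h_x\|_\infty\le5$. So the first assertion follows from Lemma \ref{fermat}, and $\|h_x\|_\infty=1$ if $x$ is special. Choose $m_k$ with $h_x(m_k)\to1$. By \eqref{a4} this sequence is Cauchy, and its limit $m$ satisfies $h_x(m)=1$. Then $h_x\ge t_m$ because $h_x$ is nonnegative and $1$-Lipschitz, and $h_x\le t_m$ by \eqref{a4}. Uniqueness and the last inequality follow from $\|t_m-t_{m'}\|_\infty=\rho(m,m')$.
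\end{proof}

We call $\ell(x)$ the \emph{label} of $x$. Let $\Gamma$ be the graph whose vertices are the special quadruples, with an edge of length $1/2$ between $x$ and $x'$ whenever $D(x,x')\le1/2$. Let $d_\Gamma$ be its path metric, which again depends only on the metric of $X$. By Lemma \ref{label}, adjacent vertices have labels at distance at most $1/2$. Hence
\begin{equation}\label{lower}
\|\ell(x)-\ell(x')\|\le d_\Gamma(x,x').
\end{equation}
The next two lemmas give an estimate in the other direction.

\begin{lem}\label{same}
Let $x,x'$ be special quadruples with the same label, and suppose that $d(x_i,x_i')\le r$ for all $i$. Then $d_\Gamma(x,x')\le4r+1/2$.
\end{lem}

\begin{proof}
If $r\le1/8$, then $D(x,x')\le1/2$ and we are done. Otherwise put $\eps=1/8$ and $\eps'=r-\eps$. It suffices to find a special $x''$ with the same label such that $d(x_i,x_i'')\le\eps$ and $d(x_i'',x_i')\le\eps'$ for all $i$. Repeating this step then joins $x$ to $x'$ by at most $8r+1$ edges.

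By Lemma \ref{label} and the Fact, $i\mapsto x_i$ and $i\mapsto x_i'$ are two embeddings of the same $B$-space $F=\{1,2,3,4\}$. Let $A\subset X$ be the union of their ranges. We claim that the eight triples
$$(i,x_i,\eps),\qquad(i,x_i',\eps')\qquad(1\le i\le4)$$
form a link from $F$ to $A$. Let $I$ be a list of four of these triples, of which $k$ are of the second kind. Then $a_I$ is within $kr$ of the image of $c_I$ under the first embedding, and within $(4-k)r$ of its image under the second. So both left-hand sides in \eqref{l2} are at most
$$\min\big(kr,(4-k)r\big)\le\frac{\eps'}{r}\,kr+\frac{\eps}{r}\,(4-k)r=\eps_I.$$
The same argument with pairs gives \eqref{l1}.

Glue $F$ to $A$ along this link. By richness, the inclusion of $A$ in $X$ extends to an embedding of $A\sqcup F$. The image of $(1,2,3,4)$ is the required $x''$.
\end{proof}

Fix $o\in X$. For $r\ge3$, let $Z_r(o)$ be the set of special quadruples whose four coordinates are within distance $r$ of $o$.

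\begin{lem}\label{change}
For all $m,m'\in B$ there are $x,x'\in Z_3(o)$ with labels $m,m'$ such that $d_\Gamma(x,x')\le\|m-m'\|+1/2$.
\end{lem}

\begin{proof}
Let $n=\lceil2\|m-m'\|\rceil$, and let $m=m_0,\dots,m_n=m'$ be equally spaced points of the segment $[m,m']$. On $Y=\{0,\dots,n\}\times\{1,2,3,4\}$ define
$$d\big((k,i),(l,j)\big)=\tfrac14\rho(m_k,m_l)+\begin{cases}2&\text{if }i\ne j,\\0&\text{if }i=j.\end{cases}$$
Let $z^k=((k,1),\dots,(k,4))$, and let $T$ consist of the permutations of the $z^k$. On the permutations of $z^k$ put $R=5$ and $h=t_{m_k}$.

A permutation of $z^k$ and a permutation of $z^l$ are at distance at least $\rho(m_k,m_l)$, so $h$ is $1$-Lipschitz on $T$. On $T$ we have $\sigma=4$ and $S_y\ge6$ for all $y\in Y$, which gives \eqref{a1}. Conditions \eqref{a2} and \eqref{a3} are immediate, and \eqref{a4} is the triangle inequality for $\rho$. By Lemma \ref{gen}, $Y$ becomes a $B$-space.

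Embed $Y$ in $X$ so that $(0,1)$ goes to $o$. Since $Y$ has diameter at most $9/4$, the image of $z^k$ lies in $Z_3(o)$, and its label is $m_k$. Since $D(z^k,z^{k+1})\le1/2$, these images form a path of length $n/2$ in $\Gamma$.
\end{proof}

Let $x,x'\in Z_r(o)$. Apply Lemma \ref{change} to their labels, and join $x$ and $x'$ to the ends of the resulting path by Lemma \ref{same}, with $2r$ in place of $r$. Together with \eqref{lower}, this proves the following.

\begin{prop}\label{rough}
For $r\ge3$, the map $\ell$ sends $Z_r(o)$ onto $B$, and for all $x,x'\in Z_r(o)$,
$$\|\ell(x)-\ell(x')\|\le d_\Gamma(x,x')\le\|\ell(x)-\ell(x')\|+16r+2.$$
\end{prop}

We can now recover $B$.

\begin{thm}\label{equiv}
For separable Banach spaces $B$ and $B'$, the following are equivalent:
\begin{enumerate}
\item[(i)] $B$ and $B'$ are linearly isometric;
\item[(ii)] $X_B$ and $X_{B'}$ are isometric;
\item[(iii)] $X_B$ and $X_{B'}$ are similar.
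\end{enumerate}
\end{thm}

\begin{proof}
Assertions (ii) and (iii) are equivalent, since Lemma \ref{fermat} forces the ratio of a similarity to be $1$.

Assume (i), and let $L\colon B\to B'$ be a linear isometry. Replacing each $h_x$ by $h_x\circ L^{-1}$ turns $X_B$ into a rich $B'$-space. By uniqueness, it is isomorphic to $X_{B'}$, which gives (ii).

Assume (ii), and let $u\colon X_B\to X_{B'}$ be an isometry. Write $\ell'$ for the labels in $X_{B'}$. Acting on quadruples, $u$ preserves specialness and $d_\Gamma$, and it maps $Z_3(o)$ onto $Z_3(u(o))$. Proposition \ref{rough}, applied in both spaces, gives
\begin{equation}\label{near}
\big|\,\|\ell'(ux)-\ell'(ux')\|-\|\ell(x)-\ell(x')\|\,\big|\le50\qquad(x,x'\in Z_3(o)).
\end{equation}
For each $m\in B$ choose $x^m\in Z_3(o)$ with label $m$, and put $f(m)=\ell'(ux^m)$. By \eqref{near}, $f$ changes distances by at most $50$. Every $v\in B'$ equals $\ell'(ux)$ for some $x\in Z_3(o)$, and then $\|v-f(\ell(x))\|\le50$ by \eqref{near}. The Hyers--Ulam theorem above yields a linear isometry $L$ of $B$ onto $B'$ with
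\begin{equation}\label{HU}
\|f(m)-f(0)-Lm\|\le100\qquad(m\in B).
\end{equation}
This proves (i).
\end{proof}

By Propositions \ref{rich} and \ref{borel} and Theorem \ref{equiv}, the map $B\mapsto X_B$ is a Borel reduction of linear isometry of Banach spaces to isometry of universal, three-point homogeneous Polish geodesic spaces. Melleray's theorem now gives the lower bound, and the Gao--Kechris theorem the upper bound, in our main result.

\begin{thm}
Isometry between three-point homogeneous Polish geodesic spaces is Borel bireducible with the universal orbit equivalence relation. The same holds for the subclass of universal spaces, and for the larger class of two-point homogeneous Polish geodesic spaces.
\end{thm}

The proof also gives information about isometry groups.

\begin{thm}
There is a continuous open homomorphism of $\Iso(X_B)$ onto $O(B)$. Consequently, every Polish group is a topological quotient of the isometry group of a universal three-point homogeneous Polish geodesic space.
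\end{thm}

\begin{proof}
Fix $o$ and the quadruples $x^m$. For $u\in\Iso(X_B)$, define $f$ as in the proof of Theorem \ref{equiv}, and let $L_u\in O(B)$ satisfy \eqref{HU}. If $x\in Z_r(o)$, then $d_\Gamma(x,x^{\ell(x)})\le16r+2$, so $\|\ell(ux)-f(\ell(x))\|\le16r+2$ by \eqref{lower}. Therefore
$$x\mapsto\ell(ux)-L_u\ell(x)\quad\text{is bounded on each }Z_r(o).$$
This property characterizes $L_u$, because $\ell$ maps $Z_3(o)$ onto $B$. An isometry maps each $Z_r(o)$ into some $Z_{r'}(o)$, so $u\mapsto L_u$ is a homomorphism.

Given $L\in O(B)$, the proof that (i) implies (ii) provides an isometry $u$ with $\ell(ux)=L\ell(x)$ for all special $x$. Then $L_u=L$, so the homomorphism is onto.

If $u$ moves each coordinate of $x^0$ and of $x^m$ by at most $1/8$, then $\|f(0)\|\le1/2$ and $\|f(m)-m\|\le1/2$. By \eqref{HU}, $\|L_um-m\|\le101$. Applying this to large multiples of a given vector proves continuity. A continuous surjective homomorphism between Polish groups is open.

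Finally, Ferenczi and Rosendal \cite{FR} proved that for every Polish group $G$ there is a separable Banach space $B$ such that $O(B)$ is topologically isomorphic to $\{-1,1\}\times G$.
\end{proof}

We end with the limits of the method. The spaces $X_B$ are not four-point homogeneous, since some equilateral quadruples of side $2$ have a centre and others do not. The information is stored in families of four balls that meet pairwise but have no common point. It cannot simply be moved to larger families: Miesch and Pav\'on \cite{MP} showed that if the four-ball intersection property holds in a complete metric space, then so does the $n$-ball intersection property for every $n$. Also, geodesics in $X_B$ are far from unique. Our results say nothing about uniquely geodesic or nonpositively curved spaces, nor about Mazur's rotation problem.

\end{document}
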